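\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linktocpage=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{question}[equation]{Question}
\newtheorem{example}[equation]{Example}
\newtheorem{construction}[equation]{Construction}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\GG}{\mathbf{G}}
\newcommand{\Sg}{\mathbf{S}}
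\newcommand{\tk}{\widetilde{k}}
\newcommand{\bx}{{\bar x}}
\newcommand{\by}{{\bar y}}
\newcommand{\bet}{{\bar\eta}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\tube}[1]{\mathopen{]}#1\mathclose{[}}

\title{The Poincar\'e lemma for iterated integrals on Berkovich spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the points and degrees in which the Poincar\'e lemma holds for iterated integrals on a smooth Berkovich space, over any algebraically closed field of characteristic zero whose residue field is not algebraic over a finite field. In particular, the lemma fails on every such space of dimension at least two.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A closed analytic form on a non-archimedean space need not have a local primitive, as $dT/T$ already shows. The theory of $p$-adic integration repairs this for $1$-forms by enlarging the supply of functions.

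Coleman~\cite{Col82,Col85} used Frobenius to define integrals on varieties with good reduction, and iterated integrals in any dimension were constructed by Besser~\cite{Bes02} and Vologodsky~\cite{Vol03}. Berkovich~\cite{Ber07} then made the theory local. To a smooth analytic space $X$ over a closed subfield of $\bC_p$, and a branch of the logarithm, he attaches an \'etale sheaf $\cS \supset \cO_X$ with an integrable connection. Its sections arise from analytic functions by repeatedly integrating closed $1$-forms, and its de Rham complex
\begin{equation}
\label{the complex}
\cS \xrightarrow{\nabla} \cS \otimes_{\cO_X} \Omega^1_X \xrightarrow{\nabla} \cS \otimes_{\cO_X} \Omega^2_X \xrightarrow{\nabla} \cdots
\end{equation}
is exact in degree $1$. Berkovich asked whether it is exact in all positive degrees.

Frobenius ties this construction to subfields of $\bC_p$. The question, however, makes sense over any non-archimedean field of characteristic $0$, because the two properties just stated determine the stalks of $\cS$ up to constants (Lemma~\ref{uniqueness}). We call any sheaf with these properties a \emph{sheaf of iterated integrals} (Definition~\ref{def sheaf}). In this article we answer the question over every algebraically closed ground field whose residue field is not algebraic over a finite field.

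Let $k$ be an algebraically closed non-archimedean field of characteristic $0$, with residue field $\tk$. For a point $x$ of a $k$-analytic space, let $s(x)$ be the transcendence degree over $\tk$ of the residue field of $\cH(x)$.

\begin{theorem}[see Corollary~\ref{vanishing} and Theorem~\ref{nonvanishing}]
\label{main}
Let $\cS$ be a sheaf of iterated integrals on a smooth $k$-analytic space $X$, let $\bx$ be a geometric point over $x \in X$, and let $q \geq 2$.
\begin{enumerate}
\item If $q > s(x)$, then \eqref{the complex} is exact in degree $q$ at $\bx$.
\item If $q \leq s(x)$ and $\tk$ is not algebraic over a finite field, then \eqref{the complex} is not exact in degree $q$ at $\bx$. In fact, the closed analytic $q$-forms span an infinite-dimensional subspace of its cohomology there.
\end{enumerate}
\end{theorem}

A smooth space of dimension $n$ contains a polydisc, and hence a point with $s(x) = n$. So we obtain:

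\begin{corollary}
Suppose that $\tk$ is not algebraic over a finite field. Then \eqref{the complex} is exact in all positive degrees if and only if $\dim X \leq 1$.
\end{corollary}

Thus no extension of Berkovich's theory to all ground fields, or even to all complete extensions of $\bQ_p$, can satisfy the Poincar\'e lemma. The obstruction does not depend on how primitives are normalized, or on whether they are functorial.

Part (1) of Theorem~\ref{main} comes from the following statement. It holds for every $k$, so it applies to Berkovich's sheaves over $\bC_p$.

\begin{theorem}[see Theorem~\ref{reduction} and Corollary~\ref{vanishing} for the precise statements]
Up to tensoring with the space of constants, the cohomology of \eqref{the complex} at $\bx$ is the same as at the Gauss point of $\bA^{s(x)}$. In particular, \eqref{the complex} is exact in all positive degrees wherever $s(x) \leq 1$.
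\end{theorem}

Part (2) uses global geometry. The \'etale neighborhoods of the Gauss point involve all $s(x)$-dimensional varieties over $\tk$, including those dominating a hypersurface $Z$ of dimension $q$ and large degree. If a class from $\rH^q(Z)$ has a primitive in iterated integrals, then a weight argument expresses it through cohomology of degree less than $q$. But the monodromy group of a suitable $Z$ cannot act on such cohomology, whose Hodge--Tate weights or Frobenius slopes lie in too short an interval. In residue characteristic $p$ the weight argument needs a finite field, while the monodromy argument needs a transcendental parameter. We connect the two by forming iterated integrals in a family.

Over $\overline{\bF}_p$ monodromy groups are commutative, and this obstruction disappears. We therefore do not decide Berkovich's question over $\bC_p$ itself. What remains of it is the following.

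\begin{question}
Suppose that $\tk = \overline{\bF}_p$. Is \eqref{the complex} exact in degrees $2 \leq q \leq s$ at the Gauss point of $\bA^s$?
\end{question}

Several of our tools have predecessors. Deligne~\cite[Section 7]{Del72} observed that large monodromy keeps the cohomology of a general complex surface of high degree out of the category generated by abelian varieties, and Schoen~\cite{Sch96} developed this into an obstruction to domination by products. Proposition~\ref{independence} is a Galois-theoretic version of their argument, using cocharacters as in~\cite{Pin98}. Weights on iterated integrals go back to Morgan~\cite{Mor78}, and in the $p$-adic setting to Chiarellotto~\cite{Chi98} and Kim--Hain~\cite{KH04}. Local product decompositions like Lemma~\ref{product} are due to Berkovich. The cohomology sheaves of $\Omega^\bullet_X$ itself, for subfields of $\bC_p$, were studied by Liu~\cite{Liu20}.

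The article is organized as follows. Section~\ref{conventions} fixes notation and defines sheaves of iterated integrals. In Section~\ref{local} we describe their stalks by a construction on differential graded algebras, and reduce to the Gauss point. In Section~\ref{global} we produce the forms without primitives, treating the two residue characteristics in turn. The Appendix proves a comparison result needed in residue characteristic $0$.

\section{Notation and Conventions}
\label{conventions}

\subsection{Notation}
Throughout, $k$ is an algebraically closed field of characteristic $0$, complete for a nontrivial non-archimedean absolute value. Its valuation ring is $k^\circ$ and its residue field is $\tk$. Analytic spaces, smoothness and the \'etale topology are as in~\cite{Ber93}. In particular, a smooth space is locally \'etale over an affine space. We often use~\cite[Theorem 3.4.1]{Ber93}: germs of \'etale maps $(X',x') \to (X,x)$ are classified by the finite extensions $\cH(x')/\cH(x)$.

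A geometric point $\bx$ over $x$ is an embedding of $\cH(x)$ into a complete algebraically closed field. We write $\cO_\bx$ and $\Omega^\bullet_\bx$ for the \'etale stalks of $\cO_X$ and $\Omega^\bullet_X$. We have $\rH^0(\Omega^\bullet_\bx) = k$.

A \emph{cdga} is a graded-commutative differential graded algebra concentrated in non-negative degrees.

\subsection{Sheaves of iterated integrals}
The trivial connection $\cO_\bx$ is simple. Indeed, on a connected smooth strictly affinoid neighborhood, the iterated derivatives of a nonzero function have no common zero in a $k$-point, so they generate the unit ideal.

An $\cO_\bx$-module $P$ with integrable connection is \emph{unipotent} if it is a filtered union of finite successive extensions of $\cO_\bx$. By simplicity, subquotients of unipotent modules are unipotent. A nonzero unipotent module has a nonzero horizontal section. We write $\rH^*(P)$ for the cohomology of $P \otimes \Omega^\bullet_\bx$.

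\begin{definition}
\label{def sheaf}
A \emph{sheaf of iterated integrals} on a smooth space $X$ is an \'etale sheaf $\cS$ of $\cO_X$-modules with an integrable connection and a horizontal injection $\cO_X \to \cS$, such that every stalk $\cS_\bx$ is unipotent and satisfies $\rH^1(\cS_\bx) = 0$.
\end{definition}

\begin{example}
Berkovich's sheaves over $\bC_p$ are of this kind. They are exact in degree $1$, and they have an exhaustive filtration in which each step is generated by sections whose differentials have coefficients in the previous step~\cite[Theorem 1.6.1]{Ber07}.

Such sheaves also exist over any $k$. Put $\cS_0 = \cO_X$. For every $j \colon X' \to X$ in a basis of the \'etale topology, and every closed section $\omega$ of $\cS_n \otimes \Omega^1$ on $X'$, add to $\cS_n$ a summand $j_!\cO_{X'} \cdot e_\omega$ with $\nabla e_\omega = \omega$. Call the result $\cS_{n+1}$, and take the union over $n$.
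\end{example}

\subsection{Overconvergent de Rham algebras}
\label{overconvergent}
Let $U$ be a smooth connected affine $\tk$-scheme, and let $\cU$ be a smooth affine lift over $k^\circ$. The tube $\tube{U} \subset \cU_k^\an$ is the affinoid consisting of the points that reduce to $U$. Exactly one point $\eta_U$ reduces to the generic point of $U$, and every function on $\tube{U}$ attains its supremum there. We denote by $A(U)$ the cdga of germs of differential forms along $\tube{U}$.

If $\tk$ has characteristic $0$, we fix a section $\tk \to k^\circ$ and always lift schemes and morphisms by base change along it. For a smooth $\tk$-scheme $V$ we write $\rH^*(V)$ for its algebraic de Rham cohomology tensored with $k$.

If $\tk$ has characteristic $p$, we write $\rH^*(V)$ for rigid cohomology with coefficients in $k$. Then $A(U)$ is the Monsky--Washnitzer complex and computes $\rH^*(U)$. Every morphism $U' \to U$ lifts to the germs along the tubes, and every lift induces the pullback map of rigid cohomology; see~\cite{Bos81,vdP86,Bert97}. The same holds with $k$ replaced by a finite extension of $\bQ_p$.

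\section{Local theory}
\label{local}

\subsection{Algebraic construction}
In this subsection $A$ is a cdga over a field $L$, with $\rH^0(A) = L$. We recall the standard tower of universal unipotent extensions.

\begin{construction}
\label{tower}
Put $I_0 = A$. Given a dg $A$-module $I_n$, let $V_{n+1} = \rH^1(I_n)$, and choose a linear map $\sigma$ sending each class to a cocycle representing it. Define
\[
I_{n+1} = I_n \oplus (V_{n+1} \otimes_L A), \qquad d(v \otimes a) = \sigma(v) a + v \otimes da.
\]
Let $I(A)$ be the union of the $I_n = I_n(A)$, and put
\[
K^q_n(A) = \ker\big(\rH^q(A) \to \rH^q(I_n)\big), \qquad K^q(A) = \bigcup_n K^q_n(A).
\]
\end{construction}

The connecting maps $V_{n+1} \otimes \rH^{j}(A) \to \rH^{j+1}(I_n)$ are given by multiplication, and for $j = 0$ this map is bijective. The long exact sequence therefore shows that
\[
\rH^0(I(A)) = L, \qquad \rH^1(I(A)) = 0, \qquad K^q_1(A) = \rH^1(A) \cdot \rH^{q-1}(A).
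\]
It also gives injections
\begin{equation}
\label{injections}
V_{n+1} \hookrightarrow V_n \otimes \rH^1(A) \qquad (n \geq 1).
\end{equation}
The construction commutes with extension of the field $L$.

\begin{lemma}
\label{functoriality}
Let $\phi \colon A \to A'$ be a map of cdgas with $\rH^0(A) = \rH^0(A') = L$.
\begin{enumerate}
\item We have $\phi(K^q_n(A)) \subset K^q_n(A')$, with equality if $\phi$ is a quasi-isomorphism. In particular, $K^q_n(A)$ does not depend on the choices made.
\item Suppose that $A' = A$ has finite-dimensional cohomology. Then every eigenvalue of $\phi$ on $K^q_n(A)/K^q_{n-1}(A)$ has the form $\alpha_1 \cdots \alpha_n \beta$, where the $\alpha_i$ are eigenvalues on $\rH^1(A)$ and $\beta$ is an eigenvalue on $\rH^{q-1}(A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We extend $\phi$ inductively to maps of dg $A$-modules $\phi_n \colon I_n(A) \to I_n(A')$. For $v$ in a basis of $V_{n+1}$, let $v' = \rH^1(\phi_n)(v)$. Then $\phi_n(\sigma(v)) = \sigma'(v') + du$ for some $u \in I_n(A')$ of degree $0$, and we set $\phi_{n+1}(v) = v' + u$. The induced map on $I_{n+1}/I_n$ is $\rH^1(\phi_n) \otimes \phi$. This gives the inclusion in (1). If $\phi$ is a quasi-isomorphism, then so is every $\phi_n$ by the five lemma, which gives the equality.

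For (2), the space $K^q_n/K^q_{n-1}$ embeds into the kernel of $\rH^q(I_{n-1}) \to \rH^q(I_n)$, which is a quotient of $V_n \otimes \rH^{q-1}(A)$. By~\eqref{injections}, $V_n$ embeds into $\rH^1(A)^{\otimes n}$. All these maps commute with the endomorphisms induced by the $\phi_i$.
\end{proof}

\begin{lemma}
\label{colimit}
Let $A$ be a filtered colimit of cdgas $A_i$ with $\rH^0(A_i) = L$. If a class in $\rH^q(A_i)$ maps into $K^q(A)$, then it maps into $K^q(A_j)$ for some $j \geq i$.
\end{lemma}

\begin{proof}
The class dies in a submodule of $I(A)$ that is free on finitely many elements $1, v_1, \ldots, v_r$ of degree $0$, where each $dv_a$ is a combination of the preceding generators. This module and a primitive of the class are described by finitely many elements of $A$ satisfying finitely many equations. So they descend to a dg module $P \supset A_j$ of the same shape, for some $j$. Since $\rH^1(I(A_j)) = 0$, the inclusion $A_j \to I(A_j)$ extends to $P$ one generator at a time. Hence the class dies in $I(A_j)$.
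\end{proof}

Now take $A = \Omega^\bullet_\bx$. Then $I(A)$ is the de Rham complex of its degree $0$ part, a unipotent module that we denote by $I_\bx$.

\begin{lemma}
\label{uniqueness}
Let $P$ be a unipotent $\cO_\bx$-module with $\rH^1(P) = 0$. Then the natural map $\rH^0(P) \otimes_k \cO_\bx \to P$ extends to a horizontal isomorphism $\rH^0(P) \otimes_k I_\bx \cong P$.
\end{lemma}

\begin{proof}
Since $\rH^1(P) = 0$, the map extends step by step along the tower of Construction~\ref{tower}. The extension is bijective on $\rH^0$. Its kernel is therefore a unipotent module without horizontal sections, so it vanishes. Since $\rH^1(I_\bx) = 0$, the cokernel has no horizontal sections either, and it vanishes too.
\end{proof}

In particular, for any sheaf of iterated integrals we have
\begin{equation}
\label{stalk formula}
\rH^q(\cS_\bx) \cong \rH^0(\cS_\bx) \otimes_k \rH^q(I_\bx),
\end{equation}
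and the closed analytic $q$-forms span a subspace isomorphic to $\rH^q(\Omega^\bullet_\bx)/K^q(\Omega^\bullet_\bx)$.

\subsection{Relative curves}
Let $Y$ be a smooth space, and let $\bx$ be a geometric point of $X = Y \times \bA^1$, with image $\by$ in $Y$. In this subsection we assume that $s(x) = s(y)$.

Let $C$ be the completed algebraic closure of $\cH(y)$ determined by $\by$. The image of $\cO_\by$ in $C$ is dense. For an \'etale neighborhood $X'$ of $\bx$, the fiber $X'_C$ is a smooth curve, and $\bx$ determines a point $x'_C$ on it. By our assumption this point has type $1$, $3$ or $4$. Its type does not depend on $X'$, and we call it the type of $\bx$.

The next lemma is a variant of results in~\cite[Section 3.7]{Ber93} and~\cite[Chapter 2]{Ber07}.

\begin{lemma}
\label{product}
The point $\bx$ has a cofinal system of \'etale neighborhoods that are isomorphic over $Y$ to $Y' \times \Delta$. Here $Y'$ is a connected \'etale neighborhood of $\by$, which can be taken arbitrarily small, and $\Delta$ is an open annulus in type $3$ and an open disc otherwise.
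\end{lemma}

\begin{proof}
Let $(X',x')$ be an \'etale neighborhood. We may replace $Y$ by \'etale neighborhoods of $\by$ as often as we like.

By the local structure of smooth curves over $C$~\cite[Chapter 4]{Ber90}, the point $x'_C$ has a neighborhood that is a closed disc or annulus. A function sufficiently close to a coordinate on it is again a coordinate. By density we can therefore find $z \in \cO_{X',x'}$, after replacing $Y$, that defines a local isomorphism $X'_C \to \bA^1_C$ at $x'_C$. The map $g \colon X' \to Y \times \bA^1$ given by $z$ is then \'etale at $x'$. Put $w = g(x')$.

The finite extension $\cH(x')$ of $\cH(w)$ lies in the completion of the compositum $\cH(w) \cdot \overline{\cH(y)}$. This compositum is henselian of characteristic $0$, so it is algebraically closed in its completion. Hence $\cH(x') \subset \cH(w) \cdot E$ for some finite extension $E$ of $\cH(y)$. After replacing $Y$ once more we have $\cH(x') = \cH(w)$, so $g$ is a local isomorphism at $x'$.

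We may thus assume that $X'$ is open in $Y \times \bA^1$. Its fiber over $C$ contains a closed annulus in type $3$, or a closed disc otherwise, such that $x'_C$ lies in the corresponding open annulus or disc. We can take the center in $\cO_\by$ and translate it to $0$. This closed annulus or disc is then the base change of a compact subset $\overline{\Delta} \subset \bA^1$. The projection $Y \times \overline{\Delta} \to Y$ is topologically proper, and its fiber over $y$ lies in $X'$. So $Y' \times \overline{\Delta} \subset X'$ for every small enough neighborhood $Y'$ of $y$.
\end{proof}

In type $3$ we choose $T \in \cO_\bx^\times$ with $|T(\bx)| \notin |C^\times|$. We let $\Lambda = k \oplus k\theta$ be the cdga with $\theta$ in degree $1$ and zero differential.

\begin{lemma}
\label{relative Poincare}
In types $1$ and $4$, the map $\Omega^\bullet_\by \to \Omega^\bullet_\bx$ is a quasi-isomorphism. In type $3$, the map $\Omega^\bullet_\by \otimes \Lambda \to \Omega^\bullet_\bx$ sending $\theta$ to $dT/T$ is a quasi-isomorphism.
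\end{lemma}

\begin{proof}
It suffices to prove the same statements for global forms on each small product $Y' \times \Delta$ of Lemma~\ref{product}. Expand forms in the coordinate $z$ of $\Delta$. Termwise integration in $z$ converges, because $\Delta$ is open and $|1/n|$ grows at most polynomially in $n$. It retracts the complex of forms on $Y' \times \Delta$ onto $\Omega^\bullet(Y')$ for a disc, and onto $\Omega^\bullet(Y') \oplus \Omega^\bullet(Y') \wedge dz/z$ for an annulus.

In the second case, it remains to see that the coefficient $e \in k$ of $dz/z$ in the class of $dT/T$ is nonzero. We compute it on $\Delta_C$. There the unit $T$ has the form $c z^e (1+h)$, with $c \in C^\times$, $e \in \bZ$ and $|h| < 1$. Since $|T(\bx)| \notin |C^\times|$, we have $e \neq 0$.
\end{proof}

\subsection{Reduction to the Gauss point}

\begin{theorem}
\label{reduction}
Let $\bx$ be a geometric point of a smooth space $X$, and put $s = s(x)$. There is a morphism $f$ from a neighborhood of $x$ to $\bA^s$ that sends $x$ to the Gauss point $\eta$, and an isomorphism
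\[
\rH^*(I_\bet) \cong \rH^*(I_\bx)
\]
compatible with the pullback of closed analytic forms by $f$.
\end{theorem}

\begin{proof}
\'Etale maps induce isomorphisms on \'etale stalks, so we may assume that $X = \bA^n$. Let $\xi$ be the image of $x$ in the scheme $\bA^n_k$. Its residue field $k(\xi)$ is dense in $\cH(x)$. So we can choose $f_1, \ldots, f_s$ in the local ring at $\xi$ whose reductions form a transcendence basis of the residue field of $\cH(x)$ over $\tk$.

The images of the $f_i$ in $k(\xi)$ are algebraically independent over $k$. As $k$ has characteristic $0$, the $df_i$ are linearly independent at $\xi$, and we can complete the $f_i$ to a system of \'etale coordinates. Hence we may assume that $f = (f_1, \ldots, f_s)$ is a coordinate projection. It is then a composite of projections $Y \times \bA^1 \to Y$ with $s(x) = s(y)$, and it suffices to treat one of these.

In types $1$ and $4$, put $A = \Omega^\bullet_\by$ and $Q = I(\Omega^\bullet_\by)$. In type $3$, put
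\[
A = \Omega^\bullet_\by \otimes \Lambda, \qquad Q = I(\Omega^\bullet_\by) \otimes \Lambda \otimes k[\tau], \qquad d\tau = \theta.
\]
In both cases $Q$ has cohomology $\rH^*(I_\by)$, and it is a filtered union of finite successive extensions of $A$. By Lemma~\ref{relative Poincare}, the map $Q \to Q \otimes_A \Omega^\bullet_\bx$ is therefore a quasi-isomorphism. Its target is the de Rham complex of a unipotent module $P \supset \cO_\bx$, and we have just shown that $\rH^0(P) = k$ and $\rH^1(P) = 0$. By Lemma~\ref{uniqueness}, the inclusion of $\cO_\bx$ extends to an isomorphism $I_\bx \cong P$.
\end{proof}

\begin{corollary}
\label{vanishing}
For any sheaf of iterated integrals, $\rH^q(\cS_\bx) \cong \rH^0(\cS_\bx) \otimes_k \rH^q(I_\bet)$. In particular, $\rH^q(\cS_\bx) = 0$ for $q > s(x)$.
\end{corollary}

\begin{proof}
Combine~\eqref{stalk formula} with Theorem~\ref{reduction}, and note that $\Omega^q_\bet = 0$ for $q > s$.
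\end{proof}

Next we describe the stalk at the Gauss point. Let $U_0$ be a connected affine scheme that is \'etale over $\bA^s_{\tk}$, and lift it to an \'etale $\bA^s_{k^\circ}$-scheme $\cU_0$. The point $\eta_{U_0}$ lies over $\eta$, so we can make $\cU_{0,k}^\an$ an \'etale neighborhood of $\bet$. This gives a map $A(U_0) \to \Omega^\bullet_\bet$.

\begin{lemma}
\label{Gauss stalk}
Let $W \subset \rH^q(A(U_0))$ be a finite-dimensional subspace that maps into $K^q(\Omega^\bullet_\bet)$. Then there is a dominant morphism $U \to U_0$, with $U$ smooth, connected and affine, such that $W$ maps into $K^q(A(U))$.
\end{lemma}

\begin{proof}
By Lemma~\ref{colimit}, $W$ maps into $K^q(\Omega^\bullet_{X',x'})$ for some \'etale germ $(X',x')$ over $(\cU_{0,k}^\an, \eta_{U_0})$, where the stalk is now taken in the Berkovich topology. By Krasner's lemma, $\cH(x')$ is the completion of a finite extension $E$ of the function field of $\bA^s_k$. So we may take $X'$ to be the analytification of a variety with function field $E$.

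Choose $t_1, \ldots, t_s \in E$ whose reductions form a separating transcendence basis of the residue field $\widetilde{E}$ over $\tk$. They define a map $X' \to \bA^s$ near $x'$, which is \'etale at $x'$ and sends it to $\eta$. By the stability theorem~\cite[5.3.2, Theorem 1]{BGR84}, the resulting extension $\cH(x')/\cH(\eta)$ is unramified. Hence
\[
(X',x') \cong (\cU_k^\an, \eta_U)
\]
for an \'etale affine $\bA^s_{k^\circ}$-scheme $\cU$ whose special fiber $U$ has function field $\widetilde{E}$. In residue characteristic $0$ we take the $t_i$ to be the given coordinates. Then $\cU$ and its map to $\cU_0$ can be chosen to come from $\tk$ by base change.

As $U$ shrinks, the tubes $\tube{U}$ form a decreasing family of compact sets with intersection $\{\eta_U\}$. So $\Omega^\bullet_{X',x'}$ is the colimit of the $A(U)$, and by Lemma~\ref{colimit} the space $W$ maps into $K^q(A(U))$ for small $U$. The map to $\cU_{0,k}^\an$ sends $\tube{U}$ into $\tube{U_0}$, because suprema are attained at $\eta_U$. It therefore lifts a morphism $U \to U_0$, which is dominant because $\eta_U$ maps to $\eta_{U_0}$.
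\end{proof}

\section{Global theory}
\label{global}

From now on $\tk$ is not algebraic over a finite field. So it contains a field $F$ equal to $\bQ$ or to $\bF_p(t)$. We fix a prime $\ell$ invertible in $F$, and integers $q \geq 2$ and $d \geq q+3$. We write $\rH^*_\ell$ for geometric $\ell$-adic cohomology, and we take Zariski closures of Galois groups over $\bC_\ell$.

\subsection{Hypersurfaces with large monodromy}
For a smooth hypersurface $Z \subset \mathbb{P}^{q+1}_F$ of degree $d$, let $M \subset \rH^q_\ell(Z)$ be the primitive cohomology and let $m = \dim M$. Let $\Sg$ be the identity component of the isometry group of the cup product on $M$. It is symplectic for odd $q$ and special orthogonal for even $q$. We have
\[
m \geq 2 h^{q,0}(Z), \qquad h^{q,0}(Z) = \binom{d-1}{q+1} \geq 4.
\]
In particular, the Lie algebra of $\Sg$ is simple of rank at least $3$, and $m$ tends to infinity with $d$.

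\begin{lemma}
\label{hypersurface}
There is such a $Z$ for which the Zariski closure of the image of $\mathrm{Gal}_F$ in $\mathrm{GL}(M)$ contains $\Sg$. In characteristic $p$ we may also take $Z$ ordinary.
\end{lemma}

\begin{proof}
In every characteristic, the geometric monodromy group of the universal family of smooth hypersurfaces of dimension $q$ and degree $d$ is the full isometry group; see~\cite[Section 4.4]{Del80} and~\cite[Theorem 11.4.9]{KS99}. The base of this family is a rational variety, and $F$ is Hilbertian. By Serre's Frattini argument~\cite[Section 10.6]{Ser89}, a Zariski dense set of $F$-points has the same Galois image as the generic point. In characteristic $p$ the ordinary locus is open and nonempty~\cite{Ill90}, so it contains one of these points.
\end{proof}

We fix such a $Z$. Let $F'$ be a finitely generated extension of $F$. Let $Y$ be a smooth projective $F'$-variety, with a strict normal crossings divisor $D$ whose components $D_i$ are smooth. Denote by $N$ the semisimplification of the $\mathrm{Gal}_{F'}$-module
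\[
\rH^1_\ell(Y) \oplus \rH^{q-1}_\ell(Y) \oplus \bigoplus_i \rH^{q-2}_\ell(D_i)(-1).
\]

\begin{proposition}
\label{independence}
The Zariski closure $\GG$ of the image of $\mathrm{Gal}_{F'}$ in $\mathrm{GL}(M) \times \mathrm{GL}(N)$ contains $\Sg \times \{1\}$.
\end{proposition}

\begin{proof}
The image of $\mathrm{Gal}_{F'}$ in $\mathrm{Gal}_F$ is open. So the image of $\GG$ in $\mathrm{GL}(M)$ contains $\Sg$, and it consists of similitudes. The representation $M \oplus N$ is semisimple, so $\GG$ is reductive. Hence its Lie algebra is a direct sum of ideals $\mathfrak{s} \oplus \mathfrak{g}'$, where $\mathfrak{s}$ maps isomorphically onto the Lie algebra of $\Sg$ and $\mathfrak{g}'$ acts on $M$ by scalars. We must show that $\mathfrak{s}$ acts trivially on $N$.

We first claim that a maximal torus of $\GG$ has a rational cocharacter $\nu$ such that
\begin{itemize}
\item its weights on $M$ lie in $[0,q]$, and both $0$ and $q$ occur at least twice;
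\item its weights on $N$ lie in $[0,q-1]$.
\end{itemize}
In characteristic $0$, embed $F'$ into a finite extension of $\bQ_\ell$. Then $M$ and $N$ are Hodge--Tate, with weights given by Hodge numbers~\cite{Fal88}. We take $\nu$ to be the Hodge--Tate cocharacter, which factors through $\GG$~\cite{Ser79}.

In characteristic $p$, spread $Z$, $Y$ and $D$ out over an $\bF_p$-variety with function field $F'$. Choose a closed point where the fiber of $Z$ is ordinary. Some power $g$ of the semisimple part of its Frobenius lies in a maximal torus. Every character $\chi$ of this torus takes an algebraic value at $g$, and we define $\langle \chi, \nu \rangle$ to be the normalized $p$-adic valuation of $\chi(g)$. The weights of $\nu$ are then the Frobenius slopes. These lie in $[0,j]$ on $\rH^j$, and on $M$ their multiplicities are the Hodge numbers. This proves the claim.

Write the weights of $\mathfrak{s}$ in the usual coordinates $(\lambda_1, \ldots, \lambda_r)$, so that the nonzero weights of $M$ are the coordinate vectors and their negatives. Every weight of a representation lies in $\bZ^r$ or in $(\frac12 + \bZ)^r$. The Weyl group contains all permutations and all even sign changes. The component of $\nu$ in $\mathfrak{g}'$ acts on $M$ by the scalar $q/2$. So we can choose the coordinates such that the component of $\nu$ in $\mathfrak{s}$ is $(q/2, q/2, \ldots)$.

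Suppose that $N$ has a weight $(\lambda, \lambda')$ whose $\mathfrak{s}$-component $\lambda$ is nonzero. Since $r \geq 3$, we may use the Weyl group to arrange that $\lambda_1$ and $\lambda_2$ are non-negative and are the two largest coordinates in absolute value. Then $\lambda_1 + \lambda_2 \geq 1$. Changing the signs of $\lambda_1$ and $\lambda_2$ gives another weight of $N$. The values of $\nu$ on these two weights differ by $q(\lambda_1 + \lambda_2) \geq q$, which contradicts the claim.
\end{proof}

The following is the main step in the proof of Theorem~\ref{main}~(2). We abbreviate $\rH^q(Z_{\tk})$ to $\rH^q(Z)$.

\begin{proposition}
\label{rank}
Let $U$ be a smooth connected affine $\tk$-scheme with a dominant morphism to $Z_{\tk}$. Then the map
\[
\rH^q(Z) \longrightarrow \rH^q(A(U))/K^q(A(U))
\]
has rank at least $m-1$.
\end{proposition}

By Lemma~\ref{functoriality}~(1), the rank cannot increase if we replace $U$ by a scheme dominating it. By de Jong's theorem~\cite[Theorem 4.1]{dJ96}, we may therefore assume that $U = Y \setminus D$, where $Y$ is smooth, projective and connected, $D$ is a strict normal crossings divisor, and the map to $Z_{\tk}$ extends to $Y$. Here we add a general hyperplane section to $D$, so that $D$ has an ample component and $U$ is still affine. These data descend to a finitely generated extension $F' \subset \tk$ of $F$, and Proposition~\ref{independence} applies to them.

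Since $Y \to Z$ is surjective, the pullback $\rH^q(Z) \to \rH^q(Y)$ is injective in every Weil cohomology theory. We put
\[
N' = N \oplus (N \otimes N).
\]
The proof is completed in the next two subsections.

\subsection{Residue characteristic zero}
We use the following form of Morgan's theorem~\cite{Mor78}. Over $\bC$, the de Rham algebra of $U = Y \setminus D$ is connected by quasi-isomorphisms of cdgas to the Gysin complex of $(Y,D)$. This complex has a second grading, by weight, which is compatible with the product and the differential. The induced weights on $\rH^j(U)$ are at least $j$, and the part of weight $j$ is the image of $\rH^j(Y)$. The kernel of $\rH^j(Y) \to \rH^j(U)$ is the sum of the images of the Gysin maps from the $\rH^{j-2}(D_i)(-1)$.

\begin{proof}[Proof of Proposition~\ref{rank} when $\tk$ has characteristic $0$]
We show that the map is injective on primitive cohomology. By Proposition~\ref{comparison} and Lemma~\ref{functoriality}~(1), we may replace $A(U)$ by the algebra of algebraic differential forms on $U$. This algebra is defined over $F'$, and $K^q$ commutes with field extension. So we may work over $\bC$, where the algebraic and $C^\infty$ de Rham algebras are quasi-isomorphic~\cite{Gro66}.

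Apply Lemma~\ref{functoriality}~(2) to the automorphism of the Gysin complex that multiplies by $2^w$ in weight $w$. It shows that $K^q/K^q_1$ has only weights greater than $q$. Hence a class of weight $q$ in $K^q$ lies in the weight $q$ part of $\rH^1(U) \cdot \rH^{q-1}(U)$, which is the image of $\rH^1(Y) \cdot \rH^{q-1}(Y)$.

It follows that a primitive class of $Z$ which maps into $K^q$ pulls back into the image $J$ of
\[
\big(\rH^1(Y) \otimes \rH^{q-1}(Y)\big) \oplus \bigoplus_i \rH^{q-2}(D_i)(-1) \longrightarrow \rH^q(Y).
\]
The subspace $J$ and the primitive cohomology of $Z$ are both defined over $\bQ$, so we may compute their intersection $\ell$-adically. It is then a Galois submodule of the irreducible module $M$, and its composition factors occur in $N'$. By Proposition~\ref{independence}, $M$ does not occur in $N'$. So the intersection is zero.
\end{proof}

\subsection{Residue characteristic $p$}
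We need two known results on rigid cohomology. In both, $V$ is the complement of a relative strict normal crossings divisor $E = \bigcup E_i$, possibly empty, in a smooth projective scheme $\overline{V}$ over the base.

\begin{theorem}
\label{rigid facts}
\leavevmode
\begin{enumerate}
\item \cite{KM74,Chi98,Shi02,NS08} Let the base be a finite field. The eigenvalues of Frobenius on $\rH^j(V)$ are Weil numbers of weight at least $j$, and those of weight $j$ occur in $\rH^j(\overline{V})$. The kernel of $\rH^j(\overline{V}) \to \rH^j(V)$ is the sum of the images of the $\rH^{j-2}(E_i)(-1)$. The characteristic polynomial of Frobenius on $\rH^j(\overline{V})$ is the same as on $\rH^j_\ell(\overline{V})$.
\item \cite{Shi07}, \cite[Section 4]{LBV23} Let the base be a smooth connected affine $\bF_p$-scheme $B$. Let $R^\circ$ be the $p$-adic completion of a smooth lift of $\cO(B)$, and put $R = R^\circ[1/p]$. The relative rigid cohomology $\rH^*(V/R)$ is a finite projective $R$-module, functorial in $V$. For every complete valued extension $L$ of $\bQ_p$ and every homomorphism $R^\circ \to L^\circ$, the base change map identifies $\rH^*(V/R) \otimes_R L$ with the rigid cohomology of the fiber of $V$.
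\end{enumerate}
\end{theorem}

If $V$ is affine in (2), then $\rH^*(V/R)$ is computed by the cdga of relative forms on a smooth lift of $V$ that are overconvergent along the fibers. The base change map is induced by the restriction of forms to the fiber.

Spread out the map $Y \to Z$ and the divisor $D$ over a smooth connected affine $\bF_p$-scheme $B$ with function field $F'$. Shrinking $B$, we may assume that all fibers have the properties required after Proposition~\ref{rank}, and in particular are geometrically connected. For a closed point $b \in B$, let $A(U_b)$ denote the Monsky--Washnitzer complex of $U_b$ over $L_b = W(k(b))[1/p]$, formed with any lift.

\begin{lemma}
\label{closed point}
There is a closed point $b \in B$ such that $\rH^q(Z_b) \to \rH^q(A(U_b))/K^q(A(U_b))$ has rank at least $m-1$.
\end{lemma}

\begin{proof}
For $g \in \GG$, let $\chi_g$ be its characteristic polynomial on $N'$. Consider the condition that $\chi_g(g)^m$ has rank at least $m-1$ on $M$. It says that at least $m-1$ eigenvalues of $g$ on $M$, counted with multiplicity, do not occur in $N'$. This condition is Zariski open and invariant under conjugation. It holds for a general element of $\Sg \times \{1\}$, which lies in $\GG$ by Proposition~\ref{independence}. By Chebotarev's theorem, it holds for the Frobenius at some closed point $b$.

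Extend scalars to an algebraic closure of $L_b$. Let $M' \subset \rH^q(Z_b)$ be the sum of the generalized eigenspaces of Frobenius for the eigenvalues that do not occur in $N'$. By Theorem~\ref{rigid facts}~(1), we have $\dim M' \geq m-1$, and $M'$ injects into $\rH^q(U_b)$.

Suppose that the image of $M'$ meets $K^q(A(U_b))$ nontrivially. Frobenius lifts to an $L_b$-linear endomorphism of $A(U_b)$. By Lemma~\ref{functoriality}~(2), some eigenvalue on $M'$ then has the form $\alpha_1 \cdots \alpha_n \beta$ with $n \geq 1$. Here the $\alpha_i$ occur in $\rH^1(U_b)$ and $\beta$ occurs in $\rH^{q-1}(U_b)$.

This eigenvalue has weight $q$, while the product has weight at least $n + q - 1$. So $n = 1$, and $\alpha_1$ and $\beta$ have weights $1$ and $q-1$. They therefore occur in $\rH^1(Y_b)$ and $\rH^{q-1}(Y_b)$. Thus $\alpha_1 \beta$ occurs in $N \otimes N$, contradicting the definition of $M'$.
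\end{proof}

To return from $b$ to $\tk$, we carry out Construction~\ref{tower} in the family. Let $R$ be as in Theorem~\ref{rigid facts}~(2); it is a noetherian domain. Let $A$ be the cdga over $R$ computing $\rH^*(U/R)$. For a homomorphism $R^\circ \to L^\circ$, let $A_L$ be the Monsky--Washnitzer complex of the fiber.

\begin{lemma}
\label{family}
For every $n$ there are a nonzero $r \in R$ and a dg module $P_n \supset A[1/r]$ over $A[1/r]$, whose cohomology is finite free over $R[1/r]$, with the following property. For every $R^\circ \to L^\circ$ that does not kill $r$, the module $P_n \otimes_A A_L$ is a choice of $I_n(A_L)$, and the natural map
\[
\rH^*(P_n) \otimes_R L \longrightarrow \rH^*(I_n(A_L))
\]
is an isomorphism.
\end{lemma}

\begin{proof}
For $n = 0$ this follows from Theorem~\ref{rigid facts}~(2). Given $P_n$, define $P_{n+1}$ by adjoining primitives of cocycles that represent a basis of $\rH^1(P_n)$. By induction, these cocycles also represent a basis of $\rH^1(I_n(A_L))$. So $P_{n+1} \otimes_A A_L$ is a choice of $I_{n+1}(A_L)$.

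The long exact cohomology sequence of the pair $P_n \subset P_{n+1}$ has finitely many nonzero terms, and they are finitely generated. After replacing $r$ by a nonzero multiple, all its terms and the cokernels of all its maps are free. It then remains exact after tensoring with $L$, and we conclude by the five lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{rank} when $\tk$ has characteristic $p$]
Lift the inclusion $\cO(B) \subset \tk$ to a homomorphism $R^\circ \to k^\circ$. It is injective, since it is injective modulo $p$. We may take $A(U) = A_k$. Choose $n$ with $K^q_n(A_k) = K^q(A_k)$, and take $r$ and $P_n$ as in Lemma~\ref{family}. Consider the map of finite projective modules
\[
\psi \colon \rH^q(Z/R)[1/r] \longrightarrow \rH^q(P_n).
\]
The rank that we want to bound is the rank of $\psi \otimes k$, which is the generic rank of $\psi$.

Let $b$ be as in Lemma~\ref{closed point}. The ring $R^\circ$ embeds into its completion at $b$, a power series ring over $W(k(b))$. Hence there is a homomorphism $R^\circ \to W(k(b))$ that lifts $b$ and does not kill $r$. The generic rank of $\psi$ is at least the rank of $\psi \otimes L_b$. By Lemma~\ref{family}, this is the rank of
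\[
\rH^q(Z_b) \longrightarrow \rH^q(A(U_b))/K^q_n(A(U_b)),
\]
which is at least $m-1$ by Lemma~\ref{closed point}.
\end{proof}

\subsection{Forms without primitives}

\begin{theorem}
\label{nonvanishing}
Suppose that $\tk$ is not algebraic over a finite field. Let $\cS$ be a sheaf of iterated integrals on a smooth space $X$, let $\bx$ be a geometric point, and let $2 \leq q \leq s(x)$. Then the image of $\rH^q(\Omega^\bullet_\bx) \to \rH^q(\cS_\bx)$ is infinite-dimensional over $k$.
\end{theorem}

\begin{proof}
Put $s = s(x)$. By~\eqref{stalk formula} and Theorem~\ref{reduction}, it suffices to show that $\rH^q(\Omega^\bullet_\bet)/K^q(\Omega^\bullet_\bet)$ is infinite-dimensional, where $\eta$ is the Gauss point of $\bA^s$.

Let $Z$ be as in Lemma~\ref{hypersurface}, and let $U_0$ be a nonempty affine open subscheme of $Z_{\tk} \times \bA^{s-q}$ with an \'etale map to $\bA^s_{\tk}$. Consider the composite
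\[
\rH^q(Z) \longrightarrow \rH^q(A(U_0)) \longrightarrow \rH^q(\Omega^\bullet_\bet)/K^q(\Omega^\bullet_\bet).
\]
By Lemma~\ref{Gauss stalk}, its kernel maps into $K^q(A(U))$ for some $U$ dominating $U_0$. By Proposition~\ref{rank}, the composite therefore has rank at least $m-1$. Its target does not depend on $Z$, and $m$ tends to infinity with the degree of $Z$.
\end{proof}

\begin{example}
Let $\tk$ have characteristic $0$. Let $Z$ be a smooth quintic surface over $\bQ$ with affine equation $f(u,v,w) = 0$, and consider the holomorphic form
\[
\omega = \frac{du \wedge dv}{\partial f/\partial w}
\]
at the point of $Z_k^\an$ that reduces to the generic point of $Z_{\tk}$.

If $Z$ is the Fermat quintic, then it is dominated by a product of two curves~\cite{SK79}. So on an \'etale neighborhood $\omega$ is a sum of products $\alpha \wedge \beta$ of closed $1$-forms, and the corresponding sum of the forms $(\int \alpha)\,\beta$ is a primitive. If instead $Z$ is as in Lemma~\ref{hypersurface}, then we have shown that no nonzero primitive cohomology class becomes exact. So $\omega$ has no primitive with coefficients in iterated integrals on any \'etale neighborhood.
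\end{example}

\section{Appendix: overconvergent forms in residue characteristic zero}

The following comparison is usually stated in mixed characteristic. We give a direct proof in the case that we need.

\begin{proposition}
\label{comparison}
Suppose that $\tk$ has characteristic $0$. Let $Y$ be a smooth projective connected $\tk$-variety, let $D$ be a strict normal crossings divisor with an ample component, and let $U = Y \setminus D$. Then the inclusion of algebraic forms $\Omega^\bullet(U) \otimes_{\tk} k \to A(U)$ is a quasi-isomorphism.
\end{proposition}

\begin{proof}
Choose an ample effective divisor $E$ with support $D$. The subcomplexes
\[
C_n = \Gamma\big(Y, \Omega^\bullet_Y(\log D)(nE)\big)
\]
exhaust $\Omega^\bullet(U)$. In characteristic $0$, the inclusions between the complexes of sheaves $\Omega^\bullet_Y(\log D)(nE)$, for $n \geq 0$, are quasi-isomorphisms~\cite[Section 2]{EV92}. By Serre vanishing, there is an $n_0$ such that $C_{n-1} \to C_n$ is a quasi-isomorphism for all $n > n_0$. So we can write $C_n = C_{n-1} \oplus Q_n$ with $Q_n$ an acyclic subcomplex.

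Give $\Omega^\bullet(U) \otimes_{\tk} k$ the norm for which every $\tk$-basis of $\Omega^\bullet(U)$ is orthonormal. Inside the completion, $A(U)$ consists of the series whose coefficients decay exponentially in the degree, taken with respect to fixed generators of $\cO(U)$ and of the module $\Omega^\bullet(U)$. The section ring of $E$ is finitely generated, and $\bigoplus_n C_n$ is a finite module over it. So the degree and the pole order are bounded by linear functions of each other. Consequently
\[
A(U) = (C_{n_0} \otimes k) \oplus \Big\{ \sum_{n > n_0} a_n \ :\ a_n \in Q_n \otimes k, \ \limsup_n \|a_n\|^{1/n} < 1 \Big\}.
\]
Choose contracting homotopies of the $Q_n$ over $\tk$. Their base changes to $k$ have norm at most $1$, so together they contract the second summand. Hence both $\Omega^\bullet(U) \otimes k$ and $A(U)$ retract onto $C_{n_0} \otimes k$.
\end{proof}

\begin{thebibliography}{BGR84}

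\bibitem[Ber90]{Ber90}
V.~G. Berkovich, \emph{Spectral theory and analytic geometry over non-Archimedean fields}, Math. Surveys Monogr., vol.~33, Amer. Math. Soc., 1990.

\bibitem[Ber93]{Ber93}
V.~G. Berkovich, \emph{\'Etale cohomology for non-Archimedean analytic spaces}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{78} (1993), 5--161.

\bibitem[Ber07]{Ber07}
V.~G. Berkovich, \emph{Integration of one-forms on $p$-adic analytic spaces}, Ann. of Math. Stud., vol.~162, Princeton Univ. Press, 2007.

\bibitem[Bert97]{Bert97}
P.~Berthelot, \emph{Finitude et puret\'e cohomologique en cohomologie rigide}, Invent. Math. \textbf{128} (1997), 329--377.

\bibitem[Bes02]{Bes02}
A.~Besser, \emph{Coleman integration using the Tannakian formalism}, Math. Ann. \textbf{322} (2002), 19--48.

\bibitem[Bos81]{Bos81}
S.~Bosch, \emph{A rigid analytic version of M.~Artin's theorem on analytic equations}, Math. Ann. \textbf{255} (1981), 395--404.

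\bibitem[BGR84]{BGR84}
S.~Bosch, U.~G\"untzer, and R.~Remmert, \emph{Non-Archimedean analysis}, Grundlehren Math. Wiss., vol.~261, Springer, 1984.

\bibitem[Chi98]{Chi98}
B.~Chiarellotto, \emph{Weights in rigid cohomology. Applications to unipotent $F$-isocrystals}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{31} (1998), 683--715.

\bibitem[Col82]{Col82}
R.~F. Coleman, \emph{Dilogarithms, regulators and $p$-adic $L$-functions}, Invent. Math. \textbf{69} (1982), 171--208.

\bibitem[Col85]{Col85}
R.~F. Coleman, \emph{Torsion points on curves and $p$-adic abelian integrals}, Ann. of Math. (2) \textbf{121} (1985), 111--168.

\bibitem[dJ96]{dJ96}
A.~J. de~Jong, \emph{Smoothness, semi-stability and alterations}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{83} (1996), 51--93.

\bibitem[Del72]{Del72}
P.~Deligne, \emph{La conjecture de Weil pour les surfaces K3}, Invent. Math. \textbf{15} (1972), 206--226.

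\bibitem[Del80]{Del80}
P.~Deligne, \emph{La conjecture de Weil. II}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{52} (1980), 137--252.

\bibitem[EV92]{EV92}
H.~Esnault and E.~Viehweg, \emph{Lectures on vanishing theorems}, DMV Seminar, vol.~20, Birkh\"auser, 1992.

\bibitem[Fal88]{Fal88}
G.~Faltings, \emph{$p$-adic Hodge theory}, J. Amer. Math. Soc. \textbf{1} (1988), 255--299.

\bibitem[Gro66]{Gro66}
A.~Grothendieck, \emph{On the de Rham cohomology of algebraic varieties}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{29} (1966), 95--103.

\bibitem[Ill90]{Ill90}
L.~Illusie, \emph{Ordinarit\'e des intersections compl\`etes g\'en\'erales}, The Grothendieck Festschrift, Vol.~II, Progr. Math., vol.~87, Birkh\"auser, 1990.

\bibitem[KM74]{KM74}
N.~M. Katz and W.~Messing, \emph{Some consequences of the Riemann hypothesis for varieties over finite fields}, Invent. Math. \textbf{23} (1974), 73--77.

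\bibitem[KS99]{KS99}
N.~M. Katz and P.~Sarnak, \emph{Random matrices, Frobenius eigenvalues, and monodromy}, Amer. Math. Soc. Colloq. Publ., vol.~45, 1999.

\bibitem[KH04]{KH04}
M.~Kim and R.~M. Hain, \emph{A de Rham--Witt approach to crystalline rational homotopy theory}, Compos. Math. \textbf{140} (2004), 1245--1276.

\bibitem[LBV23]{LBV23}
A.-C. Le~Bras and A.~Vezzani, \emph{The de Rham--Fargues--Fontaine cohomology}, Algebra Number Theory \textbf{17} (2023), 2097--2150.

\bibitem[Liu20]{Liu20}
Y.~Liu, \emph{Tropical cycle classes for non-Archimedean spaces and weight decomposition of de Rham cohomology sheaves}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{53} (2020), 291--352.

\bibitem[Mor78]{Mor78}
J.~W. Morgan, \emph{The algebraic topology of smooth algebraic varieties}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{48} (1978), 137--204.

\bibitem[NS08]{NS08}
Y.~Nakkajima and A.~Shiho, \emph{Weight filtrations on log crystalline cohomologies of families of open smooth varieties}, Lecture Notes in Math., vol.~1959, Springer, 2008.

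\bibitem[Pin98]{Pin98}
R.~Pink, \emph{$\ell$-adic algebraic monodromy groups, cocharacters, and the Mumford--Tate conjecture}, J. Reine Angew. Math. \textbf{495} (1998), 187--237.

\bibitem[vdP86]{vdP86}
M.~van~der Put, \emph{The cohomology of Monsky and Washnitzer}, M\'em. Soc. Math. France \textbf{23} (1986), 33--59.

\bibitem[Sch96]{Sch96}
C.~Schoen, \emph{Varieties dominated by product varieties}, Internat. J. Math. \textbf{7} (1996), 541--571.

\bibitem[Ser79]{Ser79}
J.-P. Serre, \emph{Groupes alg\'ebriques associ\'es aux modules de Hodge--Tate}, Ast\'erisque \textbf{65} (1979), 155--188.

\bibitem[Ser89]{Ser89}
J.-P. Serre, \emph{Lectures on the Mordell--Weil theorem}, Aspects of Math., vol.~E15, Vieweg, 1989.

\bibitem[Shi02]{Shi02}
A.~Shiho, \emph{Crystalline fundamental groups. II. Log convergent cohomology and rigid cohomology}, J. Math. Sci. Univ. Tokyo \textbf{9} (2002), 1--163.

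\bibitem[Shi07]{Shi07}
A.~Shiho, \emph{Relative log convergent cohomology and relative rigid cohomology I, II}, 2007, arXiv:0707.1742 and arXiv:0707.1743.

\bibitem[SK79]{SK79}
T.~Shioda and T.~Katsura, \emph{On Fermat varieties}, T\^ohoku Math. J. (2) \textbf{31} (1979), 97--115.

\bibitem[Vol03]{Vol03}
V.~Vologodsky, \emph{Hodge structure on the fundamental group and its application to $p$-adic integration}, Mosc. Math. J. \textbf{3} (2003), 205--247.

\end{thebibliography}

\end{document}
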